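\documentclass[12pt,reqno]{amsart}

\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\semi}{\mathsf{sc}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\mubar}{\bar{\mu}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
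\newtheorem{remark}{Remark}[section]

\title[The semi-circle law for Erd\H{o}s-R\'{e}nyi hypergraphs]{A short proof of the semi-circle law for Erd\H{o}s-R\'{e}nyi hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the adjacency matrix of an $r$-uniform hypergraph on $n$ vertices with independent hyperedge weights, where $r/n \to c \in [0,1)$. Mukherjee, Pal and Talukdar proved that, after normalisation, its expected empirical spectral distribution converges to the semi-circle law with variance $(1-c)^2$. We give a short direct proof. After the matrix is compressed to the orthogonal complement of the all-ones vector, removing one hyperedge at a time yields the quadratic equation for the Stieltjes transform. The proof needs no Gaussian comparison, no truncation and no appeal to Wigner's theorem. It also works under a weaker hypothesis. For Erd\H{o}s-R\'{e}nyi hypergraphs with average degree $d_{\avg}$, the condition $d_{\avg}/r^7 \to \infty$ becomes $d_{\avg}/r \to \infty$, where the power of $r$ is optimal. A few more lines give almost sure convergence for every $c \in [0,1)$.
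\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypergraphs and their adjacency matrices}
Let $2 \le r \le n$. An \emph{$r$-uniform hypergraph} on $[n] = \{1, \ldots, n\}$ is a family $E$ of $r$-element subsets of $[n]$, called \emph{hyperedges}. Its \emph{adjacency matrix} $A$ has zero diagonal, and for $i \ne j$ the entry $A_{ij}$ is the number of hyperedges that contain both $i$ and $j$. List the $r$-element subsets of $[n]$ as $e_1, \ldots, e_M$, where $M = \binom{n}{r}$, and let $\ba_\ell \in \{0,1\}^n$ be the indicator vector of $e_\ell$. Then
\[
    A = \sum_{\ell = 1}^M \ind(e_\ell \in E) \, Q_\ell, \qquad Q_\ell := \ba_\ell \ba_\ell^\top - \diag(\ba_\ell).
\]
Each pair of vertices lies in $N = \binom{n-2}{r-2}$ of the sets $e_\ell$.

\subsection{Preliminaries on random matrices}
The \emph{Empirical Spectral Distribution} (ESD) of a real symmetric $d \times d$ matrix $X$ with eigenvalues $\lambda_1, \ldots, \lambda_d$ is $\mu_X = \frac{1}{d} \sum_i \delta_{\lambda_i}$. For random $X$, the mean measure $\mubar_X = \bbE \mu_X$ is the \emph{Expected Empirical Spectral Distribution} (EESD). The \emph{Stieltjes transform} of a probability measure $\mu$ on $\bbR$ is $S_\mu(z) = \int (x - z)^{-1} \, d\mu(x)$, for $z$ in the open upper half-plane $\bbC_+$.

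We write $\nu_{\semi, \sigma^2}$ for the semi-circle law with variance $\sigma^2 > 0$, which has density $\frac{1}{2\pi\sigma^2}\sqrt{4\sigma^2 - x^2}$ on $[-2\sigma, 2\sigma]$. Its Stieltjes transform at $z \in \bbC_+$ solves
\begin{equation}\label{eq:quadratic}
    1 + zm + \sigma^2 m^2 = 0.
\end{equation}
This equation has no real root, and the product of its roots is positive. Hence $S_{\nu_{\semi, \sigma^2}}(z)$ is its only root with $\Im m \ge 0$.

\subsection{Note on notation}
Limits are taken as $n \to \infty$, and $r$ may depend on $n$. We write $\|\cdot\|$ for the operator norm and $\bone$ for the all-ones vector. The letter $C$ denotes a constant that depends at most on the spectral parameter $z$ and may change between occurrences.

\subsection{The random matrix model}
For each $n$, let $Y_1, \ldots, Y_M$ be independent real random variables with mean $0$ and variance $1$. Following \cite{MPT24}, we study the \emph{Generalised Hypergraph Adjacency Matrix}
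\[
    H_n := \frac{1}{\sqrt{N}} \sum_{\ell = 1}^M Y_\ell \, Q_\ell.
\]
In the Erd\H{o}s-R\'{e}nyi hypergraph, the sets $e_\ell$ belong to $E$ independently with probability $p \in (0,1)$. It corresponds to $Y_\ell = (\ind(e_\ell \in E) - p)/\sqrt{p(1-p)}$, and its average degree is $d_{\avg} = \binom{n-1}{r-1} p$.

\begin{theorem}[Semi-circle law for the adjacency matrix]\label{thm:main}
Let $r/n \to c \in [0,1)$, and let the variables $Y_\ell$ satisfy the Lindeberg condition of Assumption~\ref{ass:lindeberg}. Then the EESD of $n^{-1/2} H_n$ converges weakly to $\nu_{\semi, (1-c)^2}$. The ESD converges weakly in probability to the same limit.
\end{theorem}

The main theorem of Mukherjee, Pal and Talukdar \cite[Theorem~1.1]{MPT24} is the assertion about the EESD, under the hypothesis that for every $\varepsilon > 0$,
\begin{equation}\label{eq:MPT}
    \frac{r^4}{n^2 N} \sum_{\ell = 1}^M \bbE\bigg[Y_\ell^2 \, \ind\bigg(|Y_\ell| > \varepsilon \frac{\sqrt{nN}}{r^4}\bigg)\bigg] \to 0.
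\end{equation}
This hypothesis implies Assumption~\ref{ass:lindeberg} (see Remark~\ref{rem:comparison}), so Theorem~\ref{thm:main} contains their theorem.

The proof rests on two observations. First, on $\bone^\perp$ the entries of $H_n$ have variance close to $(1-c)^2$, on average, in \emph{every} orthonormal basis. In particular, this holds in an eigenbasis of the matrix under study. Second, $Q_\ell$ has $r(r-1)$ non-zero entries, but the absolute values of its eigenvalues add up to only $2(r-1)$. The first fact identifies the main term in the equation for the Stieltjes transform. The second bounds the effect of removing a hyperedge, and so controls both the error term and the fluctuations.

The same estimates answer two questions raised in the introduction of \cite{MPT24}: the correct power of $r$ in the sparsity condition (Example~\ref{exm:sparse}), and almost sure convergence for all $c \in [0,1)$ (Theorem~\ref{thm:as}). We do not treat the Laplacians or the edge eigenvalues, which are also studied there.

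\subsection{Related works on hypergraph and tensor spectra}
The proof in \cite{MPT24} has three stages. Chatterjee's invariance theorem \cite{Cha05}, together with bounds on three derivatives of the resolvent, replaces the $Y_\ell$ by Gaussians. The Gaussian matrix is then realised as a scaled matrix from the Gaussian Orthogonal Ensemble (GOE) plus a matrix of rank at most two, with the diagonal deleted. Finally, perturbation inequalities reduce the claim to the semi-circle law for the GOE. Avena, Bisi and Bordiga \cite{ABB26} extend this route to non-uniform hypergraphs, under a Pastur-type condition that reduces to \eqref{eq:MPT} in the uniform case. We need none of the three stages. We do retain one idea from \cite{MPT24}: the splitting \eqref{eq:count} of the covariances into three terms is the one behind their Gaussian representation.

For fixed $r$, semi-circle laws for contractions of random tensors were obtained in \cite{GCC22, AGV23}, and \cite{MT25} treats Gaussian tensors of growing order. For fixed $r$ and bounded average degree the limit is different; see \cite{AP25, BI26}.

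\subsection{Related works on resolvent methods}
The general scheme that we follow is classical. Removing one independent summand from a resolvent goes back to Mar\v{c}enko and Pastur \cite{MP67}. Pajor and Pastur \cite{PP09} combine it with Girko's martingale technique for sums of rank one matrices. Khorunzhy, Khoruzhenko and Pastur \cite{KKP96} derive \eqref{eq:quadratic} for Wigner matrices by expanding the resolvent in each independent entry. Our variance bound is a form of the Efron-Stein inequality \cite{ES81}. Discarding the direction $\bone$ is customary for regular graphs; see, e.g., \cite{BKY17}. Our contribution is Lemma~\ref{lem:summands}, which lets this scheme run directly on $H_n$ for all $r$ in the stated range. For $r = 2$, Theorem~\ref{thm:main} is Pastur's theorem \cite{Pas72} for matrices with zero diagonal.

\subsection{Organisation of the paper}
Section~\ref{sec:main_results} states the hypothesis on the weights and the further results. Section~\ref{sec:proofs} gives the proofs, that of Theorem~\ref{thm:main} being complete in Section~\ref{sec:proof_main}. Appendix~\ref{sec:aux} states the textbook facts that we quote.

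\section{Main results}\label{sec:main_results}

\subsection{The condition on the weights}
Put $\kappa_n := r/\sqrt{nN}$. Since $Mr(r-1) = Nn(n-1)$, we have $M\kappa_n^2 = (n-1)r/(r-1)$, and hence
\begin{equation}\label{eq:kappa}
    n \le M \kappa_n^2 \le 2(n-1).
\end{equation}
If $r/n \to c < 1$, then $M \ge \binom{n}{2}$ for large $n$, so $\kappa_n \to 0$.

\begin{assumption}[A Lindeberg condition]\label{ass:lindeberg}
For every $\varepsilon > 0$,
\[
    L_n(\varepsilon) := \frac{1}{M} \sum_{\ell = 1}^M \bbE\big[Y_\ell^2 \, \ind(\kappa_n |Y_\ell| > \varepsilon)\big] \to 0.
\]
\end{assumption}

\begin{remark}\label{rem:comparison}
We have $\sqrt{nN}/r^4 \le 1/\kappa_n$, and \eqref{eq:kappa} gives $r^4/(n^2N) = r^2\kappa_n^2/n \ge r^2/M$. So the left side of \eqref{eq:MPT} is at least $r^2 L_n(\varepsilon)$, and \eqref{eq:MPT} implies Assumption~\ref{ass:lindeberg}.
\end{remark}

\subsection{Almost sure convergence}
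In \cite[Corollary~2.2]{MPT24}, almost sure convergence is proved when $r\sqrt{\log n}/n \to 0$, for weights that are bounded or satisfy a logarithmic Sobolev inequality. These restrictions can be dropped.

\begin{theorem}\label{thm:as}
In the setting of Theorem~\ref{thm:main}, suppose that the matrices $H_n$ are defined on one probability space and that $r^2 L_n(1)$ is bounded. (By Remark~\ref{rem:comparison}, the latter holds under \eqref{eq:MPT}.) Then, almost surely, the ESD of $n^{-1/2}H_n$ converges weakly to $\nu_{\semi, (1-c)^2}$.
\end{theorem}

\begin{example}[Erd\H{o}s-R\'{e}nyi hypergraphs]\label{exm:sparse}
Here $Y_\ell^2 \le 1/(p(1-p))$ and $Mp = n d_{\avg}/r$, so \eqref{eq:kappa} gives $\kappa_n^2 Y_\ell^2 \le 2r/((1-p)d_{\avg})$. If $(1-p)d_{\avg}/r \to \infty$, then for each $\varepsilon$ we have $L_n(\varepsilon) = 0$ for large $n$, and both theorems apply. For $p$ bounded away from $1$, this is the condition $d_{\avg}/r \to \infty$.

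No smaller power of $r$ suffices. Suppose that $r \to \infty$ and $d_{\avg}/r \to 0$, so that $p \to 0$. With $D$ the diagonal matrix of degrees,
\[
    A - \bbE A = \bigg[\sum_{\ell \,:\, e_\ell \in E} \ba_\ell \ba_\ell^\top - Np \, \bone\bone^\top\bigg] - (D - NpI).
\]
The matrix in brackets has expected rank at most $Mp + 1 = o(n)$. Moreover, $Np \le d_{\avg}$ and $nNp \ge (r-1)d_{\avg}$, so
\[
    \frac{\bbE (D_{ii} - Np)^2}{nNp(1-p)} \le \frac{1 + d_{\avg}}{(r-1)(1-p)} \to 0.
\]
By Lemma~\ref{lem:rank}, the EESD of $n^{-1/2}H_n$ converges to the point mass at $0$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}
We may assume that $2 \le r \le n - 2$. Fix $z \in \bbC_+$ and let $v = \Im z$. Let $U$ be an $n \times (n-1)$ matrix whose columns form an orthonormal basis of $\bone^\perp$, and set
\[
    B_\ell := \frac{U^\top Q_\ell \, U}{\sqrt{nN}}, \qquad X := \sum_{\ell = 1}^M Y_\ell B_\ell, \qquad R := (X - zI)^{-1}, \qquad \tau := \frac{1}{n-1} \Tr.
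\]
In a suitable orthonormal basis, $X$ is $n^{-1/2}H_n$ with one row and the corresponding column deleted. By interlacing (Lemma~\ref{lem:interlacing}), it suffices to prove the theorem for $X$.

We will use the numbers
\[
    \gamma := \frac{r-2}{n-2}, \qquad \rho := \frac{(r-2)(r-3)}{(n-2)(n-3)}, \qquad \theta^2 := 1 - 2\gamma + \rho = \frac{(n-r)(n-r-1)}{(n-2)(n-3)}.
\]
They lie in $[0,1]$, and $\theta^2 \to (1-c)^2$. All that we need to know about the matrices $B_\ell$ is in the following deterministic lemma.

\begin{lemma}\label{lem:summands}
~
\begin{enumerate}
    \item[(i)] $\|B_\ell\| \le \kappa_n$, and $|\tau(B_\ell T)| \le \frac{2\kappa_n}{n-1} \|T\|$ for every complex $(n-1) \times (n-1)$ matrix $T$.
    \item[(ii)] $\big|\sum_{\ell} \tau(B_\ell R B_\ell R) - \theta^2 \tau(R)^2\big| \le \frac{7}{nv^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero eigenvalues of $Q_\ell$ are $r - 1$, once, and $-1$, with multiplicity $r - 1$. Hence $\|Q_\ell\| \le r$ and $|\Tr(Q_\ell \, UTU^\top)| \le 2r\|T\|$, which is (i).

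For (ii), let $f, f'$ be two-element subsets of $[n]$. The number of sets $e_\ell$ containing $f \cup f'$ is $N$, $\gamma N$ or $\rho N$ according as $|f \cap f'|$ is $2$, $1$ or $0$. That is,
\begin{equation}\label{eq:count}
    \frac{1}{N} \#\{\ell : f \cup f' \subseteq e_\ell\} = \theta^2 \, \ind(f = f') + (\gamma - \rho) |f \cap f'| + \rho.
\end{equation}
Let $\bx, \by \in \bone^\perp$ be real unit vectors, and put $t_{ij} = x_i y_j + x_j y_i$. Then $\bx^\top Q_\ell \, \by$ is the sum of $t_{ij}$ over the pairs $i < j$ in $e_\ell$, so \eqref{eq:count} gives
\[
    \frac{1}{N} \sum_\ell (\bx^\top Q_\ell \, \by)^2 = \theta^2 \sum_{i < j} t_{ij}^2 + (\gamma - \rho) \sum_i \bigg(\sum_{j \ne i} t_{ij}\bigg)^2 + \rho \bigg(\sum_{i < j} t_{ij}\bigg)^2.
\]
The matrix $(t_{ij})$ has zero row sums and diagonal entries $2x_iy_i$, and $\sum_{i,j} t_{ij}^2 = 2 + 2\langle \bx, \by \rangle^2$. With $q = \sum_i x_i^2 y_i^2$, the right side is therefore $\theta^2(1 + \langle \bx, \by \rangle^2 - 2q) + 4(\gamma - \rho)q + \rho \langle \bx, \by \rangle^2$. Thus
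\begin{equation}\label{eq:flat}
    \bigg|\frac{1}{N} \sum_\ell (\bx^\top Q_\ell \, \by)^2 - \theta^2\bigg| \le 2\langle \bx, \by \rangle^2 + 4 \sum_i x_i^2 y_i^2.
\end{equation}
Now diagonalise $X$ to write $URU^\top = \sum_{a = 1}^{n-1} g_a \bu_a \bu_a^\top$, where $(\bu_a)$ is a real orthonormal basis of $\bone^\perp$ and $|g_a| \le 1/v$. Then
\[
    \sum_\ell \tau(B_\ell R B_\ell R) = \frac{1}{n(n-1)} \sum_{a,b} g_a g_b \cdot \frac{1}{N} \sum_\ell (\bu_a^\top Q_\ell \, \bu_b)^2.
\]
Since $\sum_b u_{b,i}^2 \le 1$ for each $i$, the bounds \eqref{eq:flat} for the pairs $(\bu_a, \bu_b)$ add up to at most $6(n-1)$. So the last display is within $6/(nv^2)$ of $\frac{n-1}{n} \theta^2 \tau(R)^2$. As $|\tau(R)| \le 1/v$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s := \tau(R) = S_{\mu_X}(z)$ and $m_n := \bbE s = S_{\mubar_X}(z)$. The resolvent $R_\ell := (X - Y_\ell B_\ell - zI)^{-1}$ is a function of the variables other than $Y_\ell$. Both $R$ and $R_\ell$ have norm at most $1/v$, and
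\begin{equation}\label{eq:resolvent}
    R = R_\ell - Y_\ell R_\ell B_\ell R.
\end{equation}
By Lemma~\ref{lem:summands}(i), it follows that
\begin{equation}\label{eq:one_edge}
    |s - \tau(R_\ell)| \le \frac{C\kappa_n |Y_\ell|}{n} \qquad \text{and} \qquad \|R - R_\ell\| \le C \min\{1, \kappa_n |Y_\ell|\}.
\end{equation}

\emph{The variance of $s$.} Let $\bbE_\ell$ denote conditional expectation given $Y_1, \ldots, Y_\ell$. Since $\bbE_\ell \tau(R_\ell) = \bbE_{\ell - 1} \tau(R_\ell)$,
\begin{equation}\label{eq:martingale}
    s - m_n = \sum_\ell \Delta_\ell, \qquad \Delta_\ell := (\bbE_\ell - \bbE_{\ell - 1})(s - \tau(R_\ell)).
\end{equation}
The operators $\bbE_\ell - \bbE_{\ell-1}$ are mutually orthogonal projections in $L^2$. So \eqref{eq:one_edge} and \eqref{eq:kappa} give
\begin{equation}\label{eq:variance}
    \bbE|s - m_n|^2 \le \sum_\ell \bbE|s - \tau(R_\ell)|^2 \le \frac{CM\kappa_n^2}{n^2} \le \frac{C}{n}.
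\end{equation}

\emph{The equation for $m_n$.} We have $1 + zs = \tau(XR) = \sum_\ell Y_\ell \, \tau(B_\ell R)$. Insert \eqref{eq:resolvent} and use $\bbE[Y_\ell \, \tau(B_\ell R_\ell)] = 0$ to get
\[
    1 + zm_n = -\sum_\ell \bbE\big[Y_\ell^2 \, \tau(B_\ell R_\ell B_\ell R)\big].
\]
Let $\phi_\ell := \tau(B_\ell R_\ell B_\ell R_\ell)$. By Lemma~\ref{lem:summands}(i) and \eqref{eq:kappa}, each of $\tau(B_\ell R_\ell B_\ell R)$ and $\tau(B_\ell R B_\ell R)$ differs from $\phi_\ell$ by at most
\[
    \frac{C\kappa_n^2}{n} \|R - R_\ell\| \le \frac{C}{M} \|R - R_\ell\|.
\]
By independence, $\bbE[Y_\ell^2 \phi_\ell] = \bbE \phi_\ell$. Hence, by \eqref{eq:one_edge}, for every $\varepsilon > 0$,
\[
    \bigg|1 + zm_n + \bbE \sum_\ell \tau(B_\ell R B_\ell R)\bigg| \le \frac{C}{M} \sum_\ell \bbE\big[(1 + Y_\ell^2) \min\{1, \kappa_n |Y_\ell|\}\big] \le C\big(\kappa_n + \varepsilon + L_n(\varepsilon)\big).
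\]
By Assumption~\ref{ass:lindeberg}, the left side tends to $0$. By Lemma~\ref{lem:summands}(ii) and \eqref{eq:variance}, the expectation in it equals $\theta^2 \, \bbE[s^2] + O(1/n) = \theta^2 m_n^2 + O(1/n)$. Therefore
\[
    1 + zm_n + \theta^2 m_n^2 \to 0.
\]

The sequence $(m_n)$ is bounded and lies in $\bbC_+$, so each of its limit points is a root of \eqref{eq:quadratic} with $\sigma = 1 - c$ and $\Im m \ge 0$. Thus $m_n \to S_{\nu_{\semi, (1-c)^2}}(z)$. By \eqref{eq:variance}, $s$ converges in probability to the same limit. Since $z \in \bbC_+$ was arbitrary, Lemma~\ref{lem:stieltjes} gives both assertions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:as}}
We replace \eqref{eq:variance} by a fourth moment bound. By \eqref{eq:resolvent}, $R - R_\ell$ has rank at most $r$, so $|s - \tau(R_\ell)| \le Cr/n$. Put $\xi_\ell := \min\{\kappa_n |Y_\ell|, r\}$. Together with \eqref{eq:one_edge}, this shows that the martingale differences in \eqref{eq:martingale} satisfy $|\Delta_\ell| \le C(\xi_\ell + \bbE \xi_\ell)/n$. The $\xi_\ell$ are independent, and $\xi_\ell^4 \le \kappa_n^2 Y_\ell^2 \big(1 + r^2 \ind(\kappa_n|Y_\ell| > 1)\big)$. Hence \eqref{eq:kappa} gives
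\[
    \sum_\ell \bbE \xi_\ell^2 \le 2n, \qquad \sum_\ell \bbE \xi_\ell^4 \le 2n\big(1 + r^2 L_n(1)\big) = O(n).
\]
By Burkholder's inequality (Lemma~\ref{lem:burkholder}),
\[
    \bbE|s - m_n|^4 \le C \, \bbE\bigg(\sum_\ell |\Delta_\ell|^2\bigg)^2 \le \frac{C}{n^4} \bigg[\bigg(\sum_\ell \bbE \xi_\ell^2\bigg)^2 + \sum_\ell \bbE \xi_\ell^4\bigg] = O(n^{-2}).
\]
By the Borel-Cantelli lemma, almost surely $S_{\mu_X}(z) \to S_{\nu_{\semi, (1-c)^2}}(z)$ for all $z$ in a countable dense subset of $\bbC_+$. The bound $|S_\mu'(z)| \le (\Im z)^{-2}$ extends this to all of $\bbC_+$. Lemmas~\ref{lem:stieltjes} and~\ref{lem:interlacing} finish the proof. \qed

\appendix
\section{Auxiliary results}\label{sec:aux}
Theorem~\ref{thm:main} uses only the first two lemmas below. We write $F_X$ for the distribution function of $\mu_X$.

\begin{lemma}[{Continuity theorem, \cite[Theorem~2.4.4]{AGZ10}}]\label{lem:stieltjes}
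Let $\mu_n$ and $\mu$ be probability measures on $\bbR$. If $S_{\mu_n}(z) \to S_\mu(z)$ for each $z \in \bbC_+$, then $\mu_n \to \mu$ weakly. If the $\mu_n$ are random, $\mu$ is deterministic and $S_{\mu_n}(z) \to S_\mu(z)$ in probability for each $z \in \bbC_+$, then $\mu_n \to \mu$ weakly in probability.
\end{lemma}

\begin{lemma}[{Cauchy interlacing, \cite[Theorem~4.3.17]{HJ13}}]\label{lem:interlacing}
Let $X$ be an $(n-1) \times (n-1)$ principal submatrix of a real symmetric $n \times n$ matrix $W$. With eigenvalues in decreasing order, $\lambda_i(W) \ge \lambda_i(X) \ge \lambda_{i+1}(W)$ for $1 \le i \le n-1$. In particular, $\sup_x |F_W(x) - F_X(x)| \le 1/n$.
\end{lemma}

\begin{lemma}[{Rank inequality, \cite[Theorem~A.43]{BS10}}]\label{lem:rank}
For real symmetric $n \times n$ matrices $W$ and $W'$, we have $\sup_x |F_W(x) - F_{W'}(x)| \le \rank(W - W')/n$.
\end{lemma}

\begin{lemma}[{Burkholder's inequality, \cite[Lemma~2.12]{BS10}}]\label{lem:burkholder}
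There is an absolute constant $C$ such that every finite complex martingale difference sequence $(\Delta_\ell)$ satisfies $\bbE|\sum_\ell \Delta_\ell|^4 \le C \, \bbE(\sum_\ell |\Delta_\ell|^2)^2$.
\end{lemma}

\end{document}
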